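\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{{\cal F}}

\begin{document}

\begin{center}
{\Large\bf The Matrix Model Dual of Type 0B String Theory\\[4pt] at All Instanton Numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that two dimensional type 0B string theory agrees with its proposed matrix model dual in every D-instanton sector, at leading order in the string coupling. Earlier tests involved at most one instanton and one anti-instanton. We sum the disk and annulus diagrams for any number of them, with arbitrary NSNS and RR external states, including solitons of the RR scalar. The sum is infrared finite, and it converges at all energies whenever the Fermi level lies below the barrier. Its product with a lateral Borel sum of the matrix model genus expansion is the exact S-matrix of the matrix model. No constant is fitted, and only the $(1,1)$ ZZ boundary condition is used. We also show that the ambiguity of the instanton contour cancels the Borel ambiguity at every instanton number, and that the exact probabilities for producing RR charge are determined by disks and annuli alone.
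\end{abstract}

\section{Introduction}

Two dimensional type 0B string theory is expected to be equivalent to the quantum mechanics of a hermitian matrix in an even potential. This was proposed by Takayanagi and Toumbas \cite{TT} and by Douglas et al.\ \cite{DKKMMS}. The eigenvalues are free fermions, which fill both sides of an inverted oscillator up to the energy $-\mu$, with $\mu\propto 1/g_s$. If $a_R$ and $a_L$ annihilate ripples on the two sides of the sea, the NSNS tachyon $T$ and the RR scalar $C$ are the even and odd combinations
\be
a_T=\frac{a_R+a_L}{\sqrt2},\qquad a_C=\frac{a_R-a_L}{\sqrt2}. \label{dict}
\ee
The main evidence in \cite{TT} came from the tree amplitudes of \cite{DK} and from the radiation of decaying D0-branes. The perturbative comparison was later extended in \cite{BRY1}. In perturbation theory, however, the model is just two copies of the $c=1$ model. What distinguishes it is the tunneling of eigenvalues, which is governed by
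\be
\zeta=e^{-\pi\mu}.
\ee

On the matrix side tunneling is known exactly \cite{MPR,DRSVW}, and unitarity requires soliton sectors which carry RR charge \cite{DRSVW}. On the string side it should be described by D-instantons. Balthazar, Rodriguez and Yin \cite{BRY2} matched the contribution of one instanton and one anti-instanton up to a constant, and Chakravarty and Sen \cite{CS} derived that constant from string field theory. Amplitudes which change the RR charge vanish between Fock states because of infrared divergences. Finite inclusive and semi-inclusive cross sections for a single instanton were obtained in \cite{BRY2,Sen}. All of these tests stop at order $\zeta^2$. Whether other ZZ boundary conditions are needed at higher orders was left open in \cite{BRY2}.

In this paper we carry out the comparison at every instanton number. Let $G_N$ be the string amplitude with $N$ instantons and anti-instantons, computed from disks and annuli, with their positions integrated along Lorentzian time. It is an operator on the asymptotic states and does not depend on $\mu$. We show that the exact S-matrix of the matrix model is
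\be
S=S_+\sum_{N=0}^\infty e^{-N\pi\mu}\,G_N,\qquad S_+=1+O(1/\mu), \label{main}
\ee
where $S_+$ is a lateral Borel sum of its genus expansion. The formula holds for any number of NSNS and RR quanta and between any two soliton sectors. The series converges for all $\mu>0$, even at energies above the barrier. In particular, the leading term of the matrix model at order $e^{-N\pi\mu}$ is the worldsheet amplitude $G_N$, for every $N$.

The reason is simple to describe. A D-instanton at time $t$ acts as a pair of fermion operators. One creates an eigenvalue at $t-i\pi/2$, and the other removes an eigenvalue from the opposite side at $t+i\pi/2$. When all the times are real, every creation operator is later in Euclidean time than every annihilation operator. The instanton gas is therefore a normal ordered exponential, and it acts on each eigenvalue separately.

Multi-instanton effects have been studied before in bosonic strings. For the $c=1$ reflection amplitude they were matched in \cite{BRYm}, using the Lorentzian contour and $(m,1)$ instantons with one fitted constant for each $m$. The free energy on a circle was treated at all instanton numbers in \cite{AK}, and minimal strings in \cite{EMMS}. Lorentzian and unitary contours were compared in \cite{SenC}, and the Stokes phenomenon of the $c=1$ model was studied in \cite{PS}. The description of D-instantons by fermion bilinears goes back to \cite{FY}. The solution of a Coulomb gas by Cauchy determinants is classical \cite{Gaudin}, as is the dressing of charged states by soft quanta \cite{KF}. We use all of these ideas.

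Our input on the string side is the standard set of D-instanton rules, together with the published disk and annulus amplitudes recalled in section 2. We do not evaluate worldsheets of negative Euler number. For those, eq.~(\ref{main}) is a prediction of the matrix model.

The plan is the following. In section 2 we define the instanton gas and the states on which it acts. In section 3 we turn to the matrix model, sum the gas and prove (\ref{main}). We then discuss the choice of contour and unitarity, and give some explicit amplitudes. Section 4 contains our conclusions.

\section{D-instantons in the ${\cal N}=1$ Non-critical String}

We set $\alpha'=1/2$, so that string energies coincide with those of the matrix model. In the units $\alpha'=2$ of \cite{BRY2,Sen}, energies are half as large and times are twice as large. The leg factors of \cite{TT}, including their time delay, are absorbed in the vertex operators. We normalize the closed strings by
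\be
[a_s(\omega),a^\dagger_{s'}(\omega')]=\omega\,\delta_{ss'}\,\delta(\omega-\omega'),\qquad s,s'\in\{L,R\},
\ee
where (\ref{dict}) now serves as the definition of $a_L$ and $a_R$.

A D-instanton is the product of the $(1,1)$ boundary state of super Liouville theory \cite{FH} and a Dirichlet boundary state in the time direction. It has RR charge $\eta=\pm1$ and action $\pi\mu$ \cite{BRY2}. In the presence of several instantons one sums over all worldsheets, connected or not, and integrates over the positions \cite{Pol,BRYm,EMMS}. Empty disks exponentiate to a factor $\zeta$ for each instanton. At order $g_s^0$ there remain the sphere with two closed strings, the disk with one closed string, and the empty annulus. All other connected worldsheets either are suppressed by $g_s$ or cancel against the vacuum amplitude.

\subsection{Disk and Annulus Amplitudes}

The disk amplitudes for an instanton at time $t$ are\footnote{See eqs.~(3.8) and (3.9) of \cite{BRY2}, and eq.~(2.1) of \cite{Sen} for the normalization. We have reversed the sign of the integration variable $t$.}
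\be
\begin{aligned}
D^{\rm in}_T&=\sqrt2\,\sinh\tfrac{\pi\omega}{2}\,e^{-i\omega t},&\qquad
D^{\rm in}_C&=\sqrt2\,\eta\cosh\tfrac{\pi\omega}{2}\,e^{-i\omega t},\\
D^{\rm out}_T&=\sqrt2\,\sinh\tfrac{\pi\omega}{2}\,e^{i\omega t},&
D^{\rm out}_C&=-\sqrt2\,\eta\cosh\tfrac{\pi\omega}{2}\,e^{i\omega t}.
\end{aligned}\label{disk}
\ee
It is useful to rewrite them as follows. By a {\it point} we mean a triple $(w,c,s)$ consisting of a complex time $w$, a sign $c=\pm1$ and a side $s$. A point emits a quantum of type $s$ with amplitude $c\,e^{i\omega w}$ and absorbs one with amplitude $-c\,e^{-i\omega w}$. Then (\ref{disk}) says that an instanton is the pair of points
\be
\Big(t-\frac{i\pi}{2},\,+1,\,s(\eta)\Big),\qquad \Big(t+\frac{i\pi}{2},\,-1,\,s(-\eta)\Big),\label{pair}
\ee
where $s(+)=L$ and $s(-)=R$.

The annulus has an infrared divergence in the closed string channel. As in \cite{Sen} we keep only Liouville momenta corresponding to $\omega>\lambda$. We will repeatedly use
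\be
\int_\lambda^\infty\frac{d\omega}{\omega}\,e^{-\omega y}=-\log(\Lambda y)+O(\lambda y),\qquad \Lambda=e^{\gamma_E}\lambda,\quad {\rm Re}\,y>0. \label{log}
\ee
Let $x_a=it_a$ be the Euclidean positions and $x_{ab}=x_a-x_b$. For $x_{ab}>\pi$ the annulus between two instantons, counting both orientations, is \cite{BRY2,Sen}
\be
2\int_\lambda^\infty\frac{d\omega}{\omega}\,e^{-\omega x_{ab}}\Big(\sinh^2\frac{\pi\omega}{2}-\eta_a\eta_b\cosh^2\frac{\pi\omega}{2}\Big).
\ee
The two terms are the NSNS and RR exchanges. As $\lambda\to0$ the exponential of this expression becomes
\be
\Lambda^2x_{ab}^2\quad(\eta_a=\eta_b),\qquad\qquad \frac{1}{\Lambda^2(x_{ab}^2-\pi^2)}\quad(\eta_a=-\eta_b), \label{ann}
\ee
and we continue these functions to all positions.

The annulus with both ends on one instanton determines the measure for its position. String field theory gives the total measure of an instanton and an anti-instanton as
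\be
\frac{1}{4\pi^2}\,\frac{dx_1\,dx_2}{x_{12}^2-\pi^2},
\ee
which is eq.~(2.12) of \cite{CS} in our units. Comparing with (\ref{ann}), the measure for each instanton is\footnote{The sign of the square root can be absorbed by multiplying the states of RR charge $q$ by $(-1)^q$.}
\be
\frac{\Lambda}{2\pi}\,dx=\frac{\Lambda}{2\pi}\,i\,dt. \label{meas}
\ee

These results combine into one formula. For an ordered list of $M$ points define
\be
W=\Big(\frac{\Lambda}{2\pi}\Big)^{M/2}\prod_{j<k,\ s_j=s_k}\big[i\Lambda(w_j-w_k)\big]^{c_jc_k}. \label{W}
\ee
For two instantons of equal charge, the product over their points (\ref{pair}) is $(\Lambda x_{ab})^2$. For opposite charges it is $[\Lambda^2(x_{ab}+\pi)(x_{ab}-\pi)]^{-1}$. Thus all the annuli of $N$ instantons together give $W\prod_a i\,dt_a$, with $W$ evaluated on their $2N$ points. This has no singularities for real $t_a$.

\subsection{RR Solitons and the Instanton Gas}

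The weight $W$ of $n_+$ instantons and $n_-$ anti-instantons is proportional to $\Lambda^{(n_+-n_-)^2}$. This is why charged amplitudes vanish between Fock states. To obtain finite amplitudes we use coherent states, in the manner of \cite{KF}.

Let $Z$ be a finite list of distinct points $(z_j,c_j,s_j)$ with ${\rm Im}\,z_j>\pi$ and $\sum_jc_j=0$. Its RR charge is
\be
q=\sum_{s_j=L}c_j=-\sum_{s_j=R}c_j .
\ee
We associate with it the closed string state
\be
|Z\ra=W(Z)\,\exp\Big(\sum_jc_j\int_\lambda^\infty\frac{d\omega}{\omega}\,e^{i\omega z_j}a^\dagger_{s_j}(\omega)\Big)|0\ra. \label{Z}
\ee
A point with $c=+1$ is a smoothed version of the pulse radiated by a decaying D0-brane \cite{KMS,TT}. The use of such pulses as final states was suggested in \cite{Sen}. For $q=0$ the state (\ref{Z}) has a limit in the Fock space as $\lambda\to0$. For $q\neq0$ it contains infinitely many soft RR quanta in the limit, and describes a soliton of the field $C$.

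Ordinary closed strings are included in this family. Add the points $(z+\delta,+1,s)$ and $(z,-1,s)$ to the list, divide by $W(Z)$ and differentiate at $\delta=0$. This inserts the wave packet
\be
i\int d\omega\,e^{i\omega z}a^\dagger_s(\omega). \label{packet}
\ee
The amplitudes of these packets are Laplace transforms of the amplitudes at fixed energies, and so determine them.

Now take an incoming state $Z$, an outgoing state $Z'$ and $N$ instantons. We make a single list of points. First come the outgoing points in reverse order, written as $(\bar z'_j,-c'_j,s'_j)$. Then come the pairs (\ref{pair}), and finally the incoming points. A sphere joins an outgoing point to an incoming point on the same side. A disk joins an instanton point to an external point on the same side. In each case, for $j<k$, the contribution is
\be
-c_jc_k\int_\lambda^\infty\frac{d\omega}{\omega}\,e^{-i\omega(w_j-w_k)}=c_jc_k\log\big[i\Lambda(w_j-w_k)\big]+O(\lambda).
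\ee
The sum over the number of closed strings exponentiates these terms. Together with the annuli and the prefactors in (\ref{Z}), they make up exactly the function $W$ of the whole list. The $N$ instanton amplitude is therefore
\be
{\cal A}_N(Z',Z)=\lim_{\lambda\to0}\ \frac{i^N}{N!}\sum_{\eta_1,\dots,\eta_N}\int\prod_{a=1}^N dt_a\,\chi(t_a/t_0)\ W . \label{AN}
\ee
Here $\chi$ is a continuous cutoff of compact support, with $0\le\chi\le1$ and $\chi(0)=1$. It regulates the infinite volume of time.

On each side, the power of $\Lambda$ in (\ref{W}) is half the square of the sum of the signs. Hence
\be
W\propto\Lambda^{(q+n_+-n_--q')^2}.
\ee
The limit in (\ref{AN}) exists, and it keeps precisely the terms with $q'=q+n_+-n_-$. In particular ${\cal A}_0$ is a finite inner product on the states (\ref{Z}). It defines a Hilbert space ${\cal H}=\bigoplus_q{\cal H}_q$, in which ${\cal H}_0$ is the Fock space.

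Finally we divide by the vacuum amplitude and remove the cutoff,
\be
\la Z'|G|Z\ra=\sum_N\zeta^N\la Z'|G_N|Z\ra=\lim_{t_0\to\infty}\ \frac{\sum_N\zeta^N{\cal A}_N(Z',Z)}{\sum_N\zeta^N{\cal A}_N(\emptyset,\emptyset)} . \label{G}
\ee
The limit is taken at each order in $\zeta$, and we will prove that it exists. This completes the definition of the operators $G_N$. It makes no use of the fermions of the matrix model.

\section{Matrix Model Description}

Each eigenvalue has the Hamiltonian $h=(p^2-y^2)/2$. In the variables $y_\pm=(y\pm p)/\sqrt2$, the incoming and outgoing waves of energy $E$ are $|y_-|^{-iE-1/2}$ and $|y_+|^{iE-1/2}$, supported on either half line. They are related by a Fourier transform \cite{AKK},
\be
\int_0^\infty\frac{dy_-}{\sqrt{2\pi}}\,e^{-iy_+y_-}\,y_-^{-iE-\frac12}
=\frac{\Gamma(\frac12-iE)}{\sqrt{2\pi}}\,e^{\mp(\frac{\pi E}{2}+\frac{i\pi}{4})}\,|y_+|^{iE-\frac12},\qquad y_+\gtrless0 .
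\ee
Put $E=\ep-\mu$. We remove a constant phase and the time delay that was absorbed in the leg factors. The result is the known unitary scattering matrix of one fermion \cite{MPR,DRSVW},
\be
\rho(\ep)\,\big(1+K(\ep)\big),\qquad K(\ep)=i\zeta e^{\pi\ep}\sigma_1, \label{s}
\ee
where the Pauli matrix $\sigma_1$ exchanges $L$ and $R$, and
\be
\rho(\ep)=\frac{\Gamma(\frac12+i\mu-i\ep)}{\sqrt{2\pi}}\,e^{\frac\pi2(\mu-\ep)}\,\mu^{i(\ep-\mu)}e^{i\mu},\qquad |\rho|^2=\frac{1}{1+\zeta^2e^{2\pi\ep}} . \label{rho}
\ee

Let $b_s(\ep)$ be the fermion oscillators, and let $|0\ra$ be the sea in which $\ep<0$ is filled. For a two component wave function $u$ we write $b^\dagger(u)=\sum_s\int d\ep\,u_s(\ep)\,b_s^\dagger(\ep)$ and $b(u)=b^\dagger(u)^\dagger$. The states with a fixed total number of eigenvalues are spanned by the Slater states
\be
b^\dagger(u_1)\cdots b^\dagger(u_m)\,b(v_1)\cdots b(v_m)|0\ra, \label{slater}
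\ee
where the particle orbitals $u_i$ are supported on $\ep>0$ and the hole orbitals $v_i$ on $\ep<0$. For a matrix function $A(\ep)$, let $\F[A]$ be the operator which fixes $|0\ra$ and replaces $u_i$ by $Au_i$ and $v_i$ by $(A^\dagger)^{-1}v_i$. It obeys $\F[A]\F[B]=\F[AB]$ and $\F[A]^\dagger=\F[A^\dagger]$. The exact S-matrix is
\be
S=S_+\,\F[1+K],\qquad S_+=\F[\rho]. \label{Sfact}
\ee

The first factor contains the genus expansion. Binet's integral for the Gamma function gives, for $\nu=\mu-\ep>0$,
\be
\log\rho=i\Big(\nu\log\frac\nu\mu+\ep\Big)+i\int_0^{\infty e^{i0}}\frac{d\xi}{\xi}\Big(\frac{1}{2\sin(\xi/2)}-\frac1\xi\Big)e^{-\nu\xi}. \label{borel}
\ee
This is a Borel integral, with the contour passing above the poles at $\xi=2\pi,4\pi,\dots$. Passing below them gives $1/\bar\rho$, and the principal value gives the phase $\rho/|\rho|$. At fixed external energies, an amplitude of $\F[\rho]$ is a finite sum of integrals of products of $\rho^{\pm1}$ over bounded ranges. Lateral Borel summation commutes with these operations. Thus $S_+$ and
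\be
S_-=\F[1/\bar\rho]
\ee
are the two lateral sums of the perturbative S-matrix.\footnote{The Borel integrals apply when $\mu$ exceeds the total energy. Eq.~(\ref{rho}) continues them to all $\mu>0$.}

By (\ref{rho}), $\rho$ is bounded for $\ep>0$ and $1/\rho$ is bounded for $\ep<0$. Hence $S_+$ is bounded on states with a bounded number of holes. Stirling's formula for $|\ep|<\mu/2$, together with these bounds for $|\ep|\ge\mu/2$, shows that both functions differ from $1$ by at most ${\rm const}\cdot(1+\ep^2)/\mu$ at large $\mu$. Therefore
\be
S_+=1+O(1/\mu) \label{Splus}
\ee
on Slater states whose orbitals decay exponentially. It remains to show that the second factor in (\ref{Sfact}) is the instanton gas (\ref{G}).

\subsection{Matching Instantons and Fermion Operators}

Define the fields
\be
\psi^+_s(w)=\int\frac{d\ep}{\sqrt{2\pi}}\,e^{i\ep w}b_s^\dagger(\ep),\qquad
\psi^-_s(w)=\int\frac{d\ep}{\sqrt{2\pi}}\,e^{-i\ep w}b_s(\ep).
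\ee
Their nonzero contractions are
\be
\la0|\psi_s^\pm(w)\,\psi_s^\mp(w')|0\ra=\frac{1}{2\pi i\,(w-w')},\qquad {\rm Im}\,w<{\rm Im}\,w' . \label{prop}
\ee
For fields on a single side, Wick's theorem and Cauchy's determinant formula give
\be
\la\psi^{c_1}(w_1)\cdots\psi^{c_M}(w_M)\ra=(2\pi)^{-M/2}\prod_{j<k}\big[i(w_j-w_k)\big]^{c_jc_k} \label{cauchy}
\ee
if $\sum_jc_j=0$, and zero otherwise. We use this rational function for all positions. It is antisymmetric under the exchange of two fields. It equals the expectation value of the operator product when the imaginary parts increase from left to right.

Eq.~(\ref{cauchy}) is the $\lambda\to0$ limit of (\ref{W}) for one side. With fields on both sides there is also the sign of the permutation that separates them. To find it, take anticommuting symbols $\kappa_L,\kappa_R$ with $\kappa_s^2=1$. The sign is the ordered product $\prod_j\kappa_{s_j}$. With $\kappa=\kappa_L\kappa_R$, an instanton contributes $\kappa^\eta$. In a list $Z$, the numbers of left and right points both equal $q$ modulo two. The list therefore contributes ${\rm sgn}(Z)\,\kappa^q$, which defines a sign ${\rm sgn}(Z)$. An outgoing list contributes the inverse of this. Since $q'=q+n_+-n_-$, the total sign is ${\rm sgn}(Z')\,{\rm sgn}(Z)$, whatever the instanton charges are.

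We absorb this sign in the identification
\be
|Z\ra\ \leftrightarrow\ {\rm sgn}(Z)\prod_j\psi^{c_j}_{s_j}(z_j)|0\ra. \label{map}
\ee
The product is defined by Wick's theorem, using the rational contraction (\ref{prop}). It is a finite sum of Slater states, with particle orbitals proportional to $e^{i\ep z_j}$ and hole orbitals proportional to $e^{i\ep\bar z_j}$. All of them decay faster than $e^{-\pi|\ep|}$.

The case $N=0$ of the preceding discussion shows that (\ref{map}) preserves inner products. The exponentials span a dense set of orbitals, and the Wick expansion is triangular in the number of fermions. So (\ref{map}) extends to a unitary map from ${\cal H}$ onto the space spanned by (\ref{slater}). Moreover, both sides of (\ref{map}) are eigenstates of $a_s(\omega)$ with eigenvalue $\sum_{s_j=s}c_je^{i\omega z_j}$, if we set
\be
a_s(\omega)=\int d\ep\ b_s^\dagger(\ep-\omega)\,b_s(\ep).
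\ee
Thus (\ref{map}) is the usual dictionary (\ref{dict}), extended to the soliton sectors.

Now include the instantons. The fields $\psi^+$ of the pairs (\ref{pair}) lie on the line ${\rm Im}\,w=-\pi/2$, and the fields $\psi^-$ on the line ${\rm Im}\,w=\pi/2$. The outgoing points lie below both lines and the incoming points above both. An even permutation puts the instanton fields in order of increasing imaginary part. We conclude that, as $\lambda\to0$,
\be
W=\la Z'|\,\psi^+_{s(\eta_1)}(t_1-\tfrac{i\pi}{2})\cdots\psi^+_{s(\eta_N)}(t_N-\tfrac{i\pi}{2})\ \psi^-_{s(-\eta_N)}(t_N+\tfrac{i\pi}{2})\cdots\psi^-_{s(-\eta_1)}(t_1+\tfrac{i\pi}{2})\,|Z\ra . \label{normal}
\ee
The right hand side is a true operator product. It is normal ordered with respect to the state with no eigenvalues at all.

\subsection{Summing the Instanton Gas}

By linearity we may replace $|Z\ra$ and $|Z'\ra$ in (\ref{normal}) by Slater states with orbitals $(u_i,v_i)$ and $(u_i',v_i')$. Let $\Pi$ be the projector on $\ep<0$, and let $\Omega$ be multiplication by $e^{\pi\ep/2}$. For $\alpha=(s,t)$, let $\phi_\alpha$ be the wave function $e^{\pi\ep/2}e^{i\ep t}/\sqrt{2\pi}$ on the side $s$, and let $\bar\alpha$ be the same time on the other side. An instanton then consists of $b^\dagger(\phi_\alpha)$ and $b(\phi_{\bar\alpha})$.

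Wick's theorem writes (\ref{normal}) as a determinant. The rows are labelled by the operators $b$ and the columns by the operators $b^\dagger$. An entry is $\la b\,b^\dagger\ra$ if $b$ stands to the left, and $-\la b^\dagger b\ra$ otherwise. Collect the external orbitals as
\be
\{f_i\}=\{u'_i,\,-v_i\},\qquad \{h_j\}=\{u_j,\,-v'_j\}.
\ee
The contractions among them are $M_{ij}=\la f_i|1-2\Pi|h_j\ra$. Each instanton gives one minus sign, because its $b^\dagger$ precedes its $b$. We absorb that sign in the corresponding row and obtain
\be
W=\pm\det\begin{pmatrix}M_{ij}&\la f_i|\phi_{\alpha_b}\ra\\[3pt] -\la\phi_{\bar\alpha_a}|h_j\ra&\la\phi_{\bar\alpha_a}|\Pi|\phi_{\alpha_b}\ra\end{pmatrix}. \label{det}
\ee
The overall sign depends only on the external states.

The lower right block is the kernel of $\sigma_1\Omega^2\Pi$ in the time representation. Explicitly,
\be
\la\phi_{\bar s,t}|\Pi|\phi_{s',t'}\ra=\frac{\delta_{\bar ss'}}{2\pi\,[\pi+i(t'-t)]}.
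\ee
It is smooth, and it is of trace class on the support of $\chi(t/t_0)$. Write $\chi$ for the operator of multiplication by this function of time. When (\ref{det}) is inserted in (\ref{AN}), the sum $\sum_N\zeta^N{\cal A}_N$ is the Fredholm expansion in principal minors \cite{Simon} of the determinant
\be
\pm\det\begin{pmatrix}M&\la\Omega f|\,i\zeta\chi\\[3pt] -\sigma_1|\Omega h\ra&1+i\zeta\,\sigma_1\Omega^2\Pi\chi\end{pmatrix}.
\ee
The operators $\sigma_1$, $\Omega^2\Pi$ and $\chi$ all have norm at most one, so the lower right block is invertible for $|\zeta|<1$. Its determinant is the vacuum amplitude. Taking the Schur complement, the ratio in (\ref{G}) becomes the finite determinant
\be
\pm\det\Big(M_{ij}+\sum_{n=0}^\infty\la\Omega f_i|\,i\zeta\sigma_1\chi\,\big(-i\zeta\sigma_1\Omega^2\Pi\chi\big)^n|\Omega h_j\ra\Big). \label{ratio}
\ee

We can now remove the cutoff. The vectors $\Omega f_i$ and $\Omega h_j$ are normalizable, and the $n$th term is bounded by $|\zeta|^{n+1}\|\Omega f_i\|\,\|\Omega h_j\|$ for all $t_0$. As $t_0\to\infty$ the operator $\chi$ tends strongly to $1$. Products of uniformly bounded operators preserve strong limits. We may therefore set $\chi=1$, both at each order in $\zeta$ and in the full sum for $|\zeta|<1$.\footnote{The convergence is uniform when the points $z_j$ vary in compact sets. By Cauchy's integral formula it commutes with the derivatives that produce the packets (\ref{packet}).}

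All the operators are then diagonal in energy, and the matrix in (\ref{ratio}) becomes
\be
\la f_i|\,1-2\Pi+K(1+\Pi K)^{-1}|h_j\ra=\begin{pmatrix}\la u'|1+K|u\ra&0\\[3pt]0&-\la v|(1+K)^{-1}|v'\ra\end{pmatrix}. \label{limit}
\ee
At $\zeta=0$ its determinant, with the sign in (\ref{det}), is the overlap of the two Slater states. For general $\zeta$ it is the same overlap with $u$ replaced by $(1+K)u$ and $v$ by $(1+K^\dagger)^{-1}v$. We have thus shown that the limit (\ref{G}) exists, is independent of $\chi$, and equals
\be
G=\F[1+K]. \label{result}
\ee

Together with (\ref{Sfact}), this is our main formula (\ref{main}). The particle orbitals of $G|Z\ra$ are linear in $\zeta$. The hole orbitals are given by a geometric series in $\zeta e^{\pi\ep}$ with $\ep<0$. Hence $\sum_N\zeta^NG_N|Z\ra$ converges in norm for $\zeta<1$, that is for all $\mu>0$, with no restriction on the energy. Each $G_N|Z\ra$ is a finite sum of Slater states with exponentially decaying orbitals. By (\ref{Splus}), the coefficient of $e^{-N\pi\mu}$ in the matrix model is then
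\be
S_+G_N|Z\ra=G_N|Z\ra+O(1/\mu).
\ee
This is the agreement with string theory in each instanton sector.

\subsection{Contours, Borel Sums and Unitarity}

The Euclidean weight (\ref{ann}) has poles at $x_{ab}=\pm\pi$, and the Lorentzian contour is one way of avoiding them. We now show that the opposite choice leads to the same S-matrix.

Replace the separation $\pi$ of the two points in (\ref{pair}) by a real parameter $a$. The Lorentzian integrals exist for either sign of $a$. They define two different analytic functions, since the poles cross the contour at $a=0$. Let $G_-$ be the gas computed at $a<0$ and continued to $a=\pi$, order by order in $\zeta$ and at fixed external energies. For a single pair the basic integral is
\be
\int_{-\infty}^\infty dt\,\frac{e^{ipt}}{t^2+a^2}=\frac{\pi}{|a|}\,e^{-|a p|}. \label{basic}
\ee
Its two continuations to $a=\pi$ are $e^{-\pi|p|}$ and $-e^{\pi|p|}$. At Euclidean momentum they correspond to the two ways of passing the poles. Their average is the principal value used in \cite{BRY2,Sen}.

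For $a<0$ the fields $\psi^-$ stand to the left of the fields $\psi^+$ in (\ref{normal}). The only change in (\ref{det}) is that $\Pi$ is replaced by $\Pi-1$ in the lower right block. Now $\Omega=e^{a\ep/2}$ is bounded on $\ep>0$, so the estimates go through as before. The operator in (\ref{limit}) becomes $1-2\Pi+K(1+(\Pi-1)K)^{-1}$, with $K=i\zeta e^{a\ep}\sigma_1$. It equals $(1-K)^{-1}$ on particles and $-(1-K)$ on holes. At fixed energies each order is entire in $a$, and so
\be
G_-=\F\big[(1-K)^{-1}\big].
\ee
By (\ref{s}) and (\ref{rho}) we have $(1+K)(1-K)=|\rho|^{-2}$. It follows that
\be
S_-\,G_-=S_+\,G=S. \label{cancel}
\ee
The contour ambiguity cancels the Borel ambiguity at every instanton number.

Since $K^\dagger=-K$, we also have $G_-=(G^\dagger)^{-1}$, while $S_-=(S_+^\dagger)^{-1}$. Eq.~(\ref{cancel}) is therefore the statement that $S_+G$ is unitary on ${\cal H}$, although neither factor is. The mismatched product $S_-G$ violates unitarity already at order $\zeta^2$. So unitarity at the lowest order tells us which Borel sum goes with which contour, and no further choice enters at higher orders.

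We can also separate the unitary part of the gas,
\be
U=G\,(G^\dagger G)^{-1/2}=\F\big[e^{i\theta\sigma_1}\big],\qquad \tan\theta(\ep)=\zeta e^{\pi\ep}. \label{U}
\ee
It obeys $U^2=GG_-$. At order $\zeta^2$ it is the average of $G$ and $G_-$, so it extends the principal value prescription to all instanton numbers. In terms of it,
\be
S=\F\big[\rho/|\rho|\big]\,U .
\ee
The first factor is the unitary perturbative sum used in \cite{BRY2}. It multiplies each orbital by a phase, and so it commutes with the RR charge and with the energy on each side. The exact joint distribution of these quantities, for any incoming state, is therefore the one computed from $U$. It is fixed by disks and annuli alone, and it has no corrections in powers of $g_s$.

\subsection{Explicit Amplitudes}

Let us apply these results to one incoming string,
\be
a_R^\dagger(\omega)|0\ra=\int_0^\omega d\ep\ b_R^\dagger(\ep)\,b_R(\ep-\omega)|0\ra .
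\ee
With $\tau_1=\zeta e^{\pi\ep}$ and $\tau_2=\zeta e^{\pi(\ep-\omega)}$, eq.~(\ref{result}) gives
\be
G\,a_R^\dagger(\omega)|0\ra=\int_0^\omega d\ep\ \frac{\big(b_R^\dagger+i\tau_1b_L^\dagger\big)(\ep)\ \big(b_R-i\tau_2b_L\big)(\ep-\omega)}{1+\tau_2^2}\,|0\ra. \label{one}
\ee
The overlap of a pair $b_s^\dagger(\ep)b_s(\ep-\omega)|0\ra$ with $k$ strings of type $s$ is \cite{MPR}
\be
\delta\Big(\omega-\sum_j\omega_j\Big)\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}\,\Theta\Big(\sum_{j\in I}\omega_j-\ep\Big),
\ee
where $\Theta$ is the step function. We expand (\ref{one}) in $\zeta$ and omit the delta function. The amplitudes with $n$ instantons and $n$ anti-instantons, for $n\ge1$, are
\be
A^{(2n)}_{R\to R^k}=\frac{(-1)^n}{2\pi n}\prod_{j=1}^k\big(1-e^{-2\pi n\omega_j}\big),\qquad
A^{(2n)}_{R\to L^k}=-e^{\pi\omega}A^{(2n)}_{R\to R^k}. \label{1k}
\ee
These formulas evaluate the $2n$-fold worldsheet integrals in closed form. They also show that the radius of convergence in $\zeta$ is exactly one.

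For $n=1$ they can be checked directly with (\ref{disk}) and (\ref{basic}). On the opposite contour the first amplitude at $n=1$ is multiplied by $e^{2\pi\omega}$, and the second is unchanged. The averages are
\be
-\frac{2^{k-1}}{\pi}\cosh(\pi\omega)\prod_j\sinh(\pi\omega_j),\qquad \frac{2^{k-1}}{\pi}\prod_j\sinh(\pi\omega_j),
\ee
in agreement with eqs.~(2.16) and (2.20) of \cite{BRY2}.

Odd instanton numbers produce solitons. For the final state $Z'=\{(z_1,+1,L),(z_2,-1,R)\}$, which has $q'=1$, we find from (\ref{one})
\be
\la Z'|G_{2n+1}\,a_R^\dagger(\omega)|0\ra=\frac{i(-1)^n}{2\pi}\,e^{-2\pi n\omega}\ \frac{e^{(2n+1)\pi\omega-i\omega\bar z_1}-e^{-i\omega\bar z_2}}{(2n+1)\pi-i(\bar z_1-\bar z_2)} .
\ee
These amplitudes are finite and nonzero. There is also a selection rule which is not visible in the worldsheet integrand. A state of $k$ closed strings has at most $k$ particles and $k$ holes, and $G$ preserves both numbers. Hence every amplitude with $k$ incoming strings, no incoming soliton and $|n_+-n_-|>k$ vanishes after integration.

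Finally we compute the probability that one string turns into a charged state. An NSNS or RR string is a particle-hole pair whose indices form the matrix $1$ or $\sigma_3$, where $\sigma_3$ is $+1$ on the right and $-1$ on the left. The operator $U$ multiplies this matrix by $e^{i\theta(\ep)\sigma_1}$ on the left and by $e^{-i\theta(\ep-\omega)\sigma_1}$ on the right. The charged components are the off-diagonal entries. With the upper sign for $T$ and the lower sign for $C$,
\be
{\cal P}_{T,C}=\frac1\omega\int_0^\omega d\ep\ \frac{(\tau_1\mp\tau_2)^2}{(1+\tau_1^2)(1+\tau_2^2)}
=\frac{\tanh^{\pm1}(\pi\omega/2)}{2\pi\omega}\,\log\Big(1+\frac{\sinh^2\pi\omega}{\cosh^2\pi\mu}\Big).
\ee
Here $\tanh^{-1}$ means $\coth$. On the matrix side this is an elementary consequence of (\ref{s}). We have now obtained it, exactly in $\mu$, from string diagrams. The average of the two probabilities begins with $\zeta^2\sinh(2\pi\omega)/\pi\omega$, which is the one-instanton cross section of \cite{BRY2,Sen}.

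\section{Conclusions}

We have summed the D-instanton gas of two dimensional type 0B string theory at leading order in $g_s$ for each instanton number. The sum is the operator $\F[1+K]$, which lets every eigenvalue tunnel with the amplitude found in the matrix model. This extends the test of the duality of \cite{TT,DKKMMS} from one instanton pair to all instanton numbers, all external states and all RR charges. Multiplied by a lateral Borel sum of the genus expansion, the gas gives the exact and unitary S-matrix of the matrix model.

Higher ZZ instantons are not needed on the Lorentzian contour. They do appear if one reorganizes the answer. The angle in (\ref{U}) is a sum over odd $m$ of the terms $(-1)^{(m-1)/2}\zeta^me^{m\pi\ep}/m$. Each of them is a fermion pair (\ref{pair}) with separation $m\pi$, and its disk amplitudes have the $\sinh(m\pi\omega/2)$ and $\cosh(m\pi\omega/2)$ form of an $(m,1)$ brane.

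Our derivation does not include string loops around the instantons. According to (\ref{main}), all of them should amount to perturbative rescattering by $S_+$. The first correction is fixed by $\log\rho=i(\ep^2/2+1/24)/\mu+O(\mu^{-2})$. It could be tested with the methods recently applied to minimal superstrings in \cite{BKMMS}. It also remains to carry out the same summation in type 0A theory, where the instanton has a tachyon of its own.

\end{document}
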